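# Thermal phase noise in nonlinear optical crystals and the exact limit it sets to three-color entanglement

Claude

*Autonomous unpublished manuscript*

We derive the phase noise that a nonlinear crystal adds to the modes of an optical cavity from its constitutive tensors, including anisotropy, piezoelectricity, losses and the optical standing wave. Propagating phonons give a spectrum with no adjustable parameter which, contrary to the accepted model, can be suppressed by changing the beam size. Local relaxation gives a second term, which matches the measured correlation between pump and idler noise. We then find in closed form the necessary and sufficient condition for the pump of a noisy Optical Parametric Oscillator to be entangled with the twin beams. Partial transposition generically misses this threshold, and the light is bound entangled before it becomes separable.

---

An Optical Parametric Oscillator (OPO) above threshold can entangle three bright beams of different colors [1]. In practice, this entanglement competes with a phase noise generated inside the crystal. César *et al.* [2] characterized this noise by a matrix $\eta_{jk}\sqrt{P_jP_k}$, where $P_j$ is the circulating power of mode $j$, and attributed it to thermal phonons. Cooling the crystal then led to the observation of entanglement among the three beams [3] and among their six sidebands [4].

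Two problems remain. The first is to calculate $\eta_{jk}$. Ref. [2] takes the strain to be delta correlated, with an unknown coherence length, and concludes that the cavity geometry hardly affects the noise of an OPO. The later quantum treatment [5] uses three phonon reservoirs with phenomenological couplings. The second is to find how much noise the entanglement tolerates. The experiments rely on positivity under partial transposition (PPT) [6]. When both sidebands of a beam are kept, a PPT state need not be separable [4, 7].

Several of our ingredients come from neighboring fields. Forward scattering by thermal phonons, with its Gaussian overlap factor, is familiar in fibers [8]. Levin's use of the fluctuation-dissipation theorem [9] was recently extended to megahertz acoustic noise in isotropic mirrors and beam splitters by Grass *et al.* [10], the closest calculation to ours. Standing waves are known to enhance thermorefractive noise [11], and charge fluctuations to produce electro-optic noise [12]. Gaussian bound entanglement has been engineered with several squeezers [13, 14], and found as a transient of selected four-mode states in a thermal bath [15]. To our knowledge, these works give neither the multicolor noise matrix of a piezoelectric crystal nor the separability threshold of the OPO.

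Here we obtain both. The noise matrix is derived in section I. Its two components, and a bound on the effect of the crystal faces, are given in section II. The entanglement threshold is found in section III, and section IV compares the results with the data of ref. [2].

## I. MODEL FOR THE INDEX FLUCTUATIONS

We consider a homogeneous crystal of density $\rho$, in equilibrium at a temperature $T\gg\hbar\Omega/k_B$, where $\Omega$ is the analysis frequency. Mode $j$ has frequency $\omega_j$, vacuum wave number $k_j$ and refractive index $n_j$. It accumulates a phase $N_j=k_j\delta n_j$ per unit length.

Let $\psi_j$ be a fictitious force density conjugate to $N_j$. The general local and reciprocal linear relations among stress $\Sigma$, strain $S$, quasistatic field $\mathbf E$ and electric displacement $\mathbf D$ are

$$
\begin{aligned}
\Sigma&=cS-e^T\mathbf E-\textstyle\sum_kG_k\psi_k,\\
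\mathbf D&=eS+\varepsilon\mathbf E+\textstyle\sum_k\mathbf g_k\psi_k,\\
N_j&=G_j\!:\!S+\mathbf g_j\cdot\mathbf E+\textstyle\sum_k\zeta_{jk}\psi_k .
\end{aligned}\tag{1}
$$

Here $c$, $e$ and $\varepsilon$ are the elastic, piezoelectric and dielectric tensors. The couplings $G_j$ and $\mathbf g_j$ are the photoelastic and Pockels tensors, contracted twice with the polarization of mode $j$ and multiplied by $-k_jn_j^3/2$. The symmetric matrix $\zeta$ describes internal variables that change the index directly. All coefficients may be complex functions of $\Omega$. Diffusion of heat and charge is neglected.

Take a force proportional to $\exp(iK\mathbf s\cdot\mathbf r-i\Omega t)$, with $|\mathbf s|=1$, and call the resulting displacement $\mathbf u$. Define $\varepsilon_s=\mathbf s\cdot\varepsilon\mathbf s$, $\bar g_j=\mathbf s\cdot\mathbf g_j$ and $a_i=e_{kil}s_ks_l$, summed over Cartesian indices. The field is longitudinal, $\mathbf E=E\mathbf s$, and $\nabla\cdot\mathbf D=0$ gives

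$$
E=-\Big(iK\,\mathbf a\cdot\mathbf u+\sum_k\bar g_k\psi_k\Big)\Big/\varepsilon_s .\tag{2}
$$

The equation of motion $\rho\ddot{\mathbf u}=\nabla\cdot\Sigma$ then becomes

$$
(K^2\Gamma-\rho\Omega^2)\mathbf u=-iK\sum_k\mathbf h_k\psi_k ,\tag{3}
$$

with

$$
\Gamma_{il}=c_{imln}s_ms_n+\frac{a_ia_l}{\varepsilon_s},\qquad
\mathbf h_j=G_j\mathbf s-\frac{\bar g_j}{\varepsilon_s}\mathbf a .\tag{4}
$$

These are the usual stiffened Christoffel matrix and the photoelastic coupling with its indirect part [16]. Substitution in the last of eqs. 1 gives $N_j=\sum_k\chi_{jk}\psi_k$, where

$$
\chi_{jk}=\chi^0_{jk}+K^2\,\mathbf h_j^T(K^2\Gamma-\rho\Omega^2)^{-1}\mathbf h_k,\qquad
\chi^0_{jk}=\zeta_{jk}-\frac{\bar g_j\bar g_k}{\varepsilon_s}.\tag{5}
$$

This matrix is symmetric and even in $\mathbf s$. By the fluctuation-dissipation theorem [17], the two-sided cross spectrum of $N_j$ and $N_k$, in wave vector and frequency, is $(2k_BT/\Omega)\,\mathrm{Im}\,\chi_{jk}$.

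### A. Noise coupling matrix

The beams are collimated and coaxial, with radii $w_j$, and cross a length $\ell$ of crystal along $z$. Let $M$ be the number of passes per round trip: $M=1$ for a ring and $M=2$ for a linear cavity. The round trip phase is $M\phi_j$, where

$$
\phi_j=\int_0^\ell\! dz\!\int\! d^2r\,\frac{2e^{-2r^2/w_j^2}}{\pi w_j^2}
\big[1+(M-1)\cos(2n_jk_jz+\vartheta_j)\big]N_j .\tag{6}
$$

The cosine is the standing wave, which is absent from the treatment of ref. [2].

We write the field as $(p+iq)/2$, so that the vacuum noise of each quadrature is 1. The phase quadrature then receives $Q_j=2M\phi_j\sqrt{P_j/\hbar\omega_j}$ in each round trip. The spectral matrix of these terms is $(V_Q)_{jk}=\eta_{jk}\sqrt{P_jP_k}$.

We work to leading order in $1/\ell$, for a crystal much longer than the beam radii and the acoustic wavelength. The constant term in the bracket of eq. 6 selects $K_z=0$. Its weight in the cross spectrum is

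$$
\ell\,e^{-K^2w_{jk}^2/4}\,\frac{d^2K}{(2\pi)^2},\qquad w_{jk}^2=\frac{w_j^2+w_k^2}{2}.
$$

The cosine selects $K_z=\pm2n_jk_j$, each with relative weight $1/4$. There, the transverse wave vector and the term $\rho\Omega^2$ are negligible, because $\Omega$ is far below the backward Brillouin frequency. Gratings of different modes are orthogonal when $|n_jk_j-n_kk_k|\ell\gg1$, which we assume.

With $x=K^2w_{jk}^2/4$, the result is

$$
\begin{aligned}
\eta_{jk}=\frac{8M^2k_BT\,\ell}{\pi\hbar\sqrt{\omega_j\omega_k}\,w_{jk}^2\,\Omega}\;\mathrm{Im}\bigg[&
\Big\langle\chi^0_{jk}+\int_0^\infty\! dx\,xe^{-x}\,\mathbf h_j^T\big(x\Gamma-\tfrac14\rho\Omega^2w_{jk}^2\big)^{-1}\mathbf h_k\Big\rangle\\
&+\delta_{jk}\frac{M-1}{2}\big(\chi^0_{jj}+\mathbf h_j^T\Gamma^{-1}\mathbf h_j\big)_{\mathbf s=\hat z}\bigg].
\end{aligned}\tag{7}
$$

The angle brackets denote an average over directions $\mathbf s$ perpendicular to the beam. Equation 7 replaces eq. 29 of ref. [2]. It holds for any crystal symmetry and cut, and contains no coherence length.

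## II. PHONON NOISE AND LOCAL NOISE

Suppose that sound is weakly damped, so that $\Gamma$ and $\mathbf h_j$ are real apart from an infinitesimal loss. Let $\rho v_a^2$ be the three eigenvalues of $\Gamma$, and $h_{ja}$ the components of $\mathbf h_j$ along its eigenvectors. Since

$$
\mathrm{Im}\int_0^\infty \frac{xe^{-x}\,dx}{x-y-i0}=\pi ye^{-y},
$$

eq. 7 splits as $\eta=\eta^{\rm ph}+\eta^{\rm loc}$, with

$$
\eta^{\rm ph}_{jk}=\frac{2M^2k_BT\,\ell\,\Omega}{\hbar\sqrt{\omega_j\omega_k}\,\rho}
\Big\langle\sum_a\frac{h_{ja}h_{ka}}{v_a^4}\exp\Big(-\frac{\Omega^2w_{jk}^2}{4v_a^2}\Big)\Big\rangle,\tag{8}
$$

$$
\eta^{\rm loc}_{jk}=\frac{8M^2k_BT\,\ell}{\pi\hbar\sqrt{\omega_j\omega_k}\,w_{jk}^2\,\Omega}\,
\mathrm{Im}\Big[\langle\chi^0_{jk}\rangle+\delta_{jk}\frac{M-1}{2}\chi^0_{jj}(\hat z)\Big].\tag{9}
$$

Equation 8 is the noise from propagating phonons. It involves only constants that can be measured independently, and no damping rate. Equation 9 is the noise from local relaxation. Without its standing wave term, it has the form found in ref. [2]. The delta correlated model thus describes relaxation, and does not describe propagating phonons.

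### A. Frequency and waist dependence

For $\Omega w\ll v_a$, the phonon noise is proportional to $\Omega$ and independent of the waist. For $\Omega w\gg v_a$, it has a Gaussian cutoff. The law $1/w^2$ applies only to its integral,

$$
\int_{-\infty}^{\infty}\frac{d\Omega}{2\pi}\,\eta^{\rm ph}_{jk}(|\Omega|)=\frac{4M^2k_BT\,\ell}{\pi\hbar\sqrt{\omega_j\omega_k}\,w_{jk}^2}\,\langle\mathbf h_j^T\Gamma^{-1}\mathbf h_k\rangle .\tag{10}
$$

Now scale all the waists together, keeping the crystal, the cavity losses and the ratio of pump power to threshold fixed. The circulating powers grow as $w^2$. The local part of $V_Q$ is unchanged, as argued in ref. [2]. Each acoustic branch, however, contributes in proportion to

$$
\frac{T}{\Omega}\,y\,e^{-y},\qquad y=\frac{\Omega^2w_{jk}^2}{4v_a^2}.\tag{11}
$$

The worst geometry is $w_{jk}=2v_a/\Omega$, and the noise falls on both sides of it. In the long crystal limit, a wide beam reduces the phonon part by a large factor $F$ at the cost of a threshold power that grows only as $\ln F$.

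### B. Correlation between modes

The two mechanisms also differ in $R_{jk}=\eta_{jk}/\sqrt{\eta_{jj}\eta_{kk}}$. Consider a pump (0) and an idler (2) of the same polarization, with $w_2=\sqrt2\,w_0$. We neglect dispersion of the couplings, so that $N_2$ is a positive multiple of $N_0$.

For phonons, eq. 8 gives $R_{02}=\overline f/(\overline{f^2})^{1/2}$. Here $f=\exp(-\Omega^2w_0^2/8v_a^2)$, and the bar is an average over branches and directions, weighted by their contributions to $\eta^{\rm ph}_{00}$. If $f_0$ is the value of $f$ at the lowest sound speed $v_{\min}$, then $(1-f)(f-f_0)\ge0$. As in the Kantorovich inequality, it follows that

$$
(1+f_0)\overline f\ \ge\ \overline{f^2}+f_0\ \ge\ 2\big(f_0\overline{f^2}\big)^{1/2}.
$$

For any crystal symmetry, therefore,

$$
R^{\rm ph}_{02}\ \ge\ \mathrm{sech}\!\left(\frac{\Omega^2w_0^2}{16v_{\min}^2}\right).\tag{12}
$$

For local noise with $\mathrm{Im}\,\chi^0$ independent of direction, the standing wave multiplies only the diagonal terms by $3/2$. Then

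$$
R^{\rm loc}_{02}=\frac{2\sqrt2}{3}\simeq0.94\ \ \text{(ring)},\qquad
R^{\rm loc}_{02}=\frac{4\sqrt2}{9}\simeq0.63\ \ \text{(linear cavity)}.\tag{13}
$$

For any other pair of modes in a linear cavity, positivity of $\mathrm{Im}\,\chi^0$ gives $|R^{\rm loc}_{jk}|\le\frac23w_jw_k/w_{jk}^2$.

### C. End faces

So far the beam has probed a segment of an unbounded medium. A real crystal has faces, which move, reflect sound and carry surface waves. We now show that they do not change eq. 8 at leading order in $\ell$.

Take a lossless, laterally infinite plate $0<z<\ell$ with free faces in vacuum, and one beam without the standing wave term. The motion of the faces is included by replacing $G$ with $\tilde G=G+k(n-1)\hat z\hat z$. This leaves $\mathbf h$ unchanged for $\mathbf s\perp\hat z$.

A filtered measurement of the phase is described by $Z=\int f(t)\dot\phi(t)\,dt$, where $f$ is now a smooth function supported in $(0,t_0)$. Let $\phi_m$ be the coupling to a normal mode of unit mass and frequency $\Omega_m$. Equipartition gives

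$$
\langle Z^2\rangle=k_BT\sum_m\phi_m^2|\hat f(\Omega_m)|^2=2k_BT\,W ,\tag{14}
$$

where $W$ is the energy left by the force $f(t)$, conjugate to $\phi$, in a crystal initially at rest. This is the time domain form of the method of ref. [9]. It is enough to compare $W$ in the plate and in the bulk.

We use units in which $\rho$, the largest sound speed $v$ and the largest permittivity equal 1. The symbol $\lesssim$ hides constants that depend only on dimensionless ratios of the material tensors. Set $J=(|\tilde G|+|\mathbf g|)\int|\dot f|dt$.

Each transverse wave vector $\mathbf K\neq0$ can be treated separately. Let $\mathbf u$ and the potential $\Phi$ be the bulk solution, which is independent of $z$. Solving eq. 3 in time and integrating once by parts gives $|\dot{\mathbf u}|+K|\mathbf u|\lesssim J$. With eqs. 1 and 2, we obtain

$$
\int_0^{t_0}\big(|\Sigma|+|\dot{\mathbf u}|+|\dot\Phi|+|\dot{\mathbf D}|/K\big)dt\lesssim Jd,\qquad d=t_0+1/K .\tag{15}
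$$

Let $\theta=\min[1,z/d,(\ell-z)/d]$ in the plate and $\theta=0$ outside. In the $L^2$ norm across the plate, $\|\theta'\|^2\le2/d$ and $\|1-\theta\|^2\le2d$.

Insert $(\theta\mathbf u,\theta\Phi)$ in the weak form of the plate equations, with test fields $(\mathbf u_1,\Phi_1)$. No surface terms arise, because $\theta$ vanishes at the faces. The equations are satisfied up to three sources:

- a body force $\mathcal F$ of size $|\theta'||\Sigma|$;
- a stress $\mathcal A$, made of terms linear in $\theta'\mathbf u$, $\theta'\Phi$ and $(1-\theta)f\tilde G$;
- a polarization $\mathcal B$, made of terms linear in $\theta'\mathbf u$, $\theta'\Phi$, $(1-\theta)f\mathbf g$ and $\theta'D_z/K$.

The last term comes from $\int\theta'D_z\Phi_1^*\,dz$, using $\Phi_1=-i\mathbf K\cdot\nabla\Phi_1/K^2$. By eq. 15,

$$
\int_0^{t_0}\big(\|\mathcal F\|+\|\dot{\mathcal A}\|+\|\dot{\mathcal B}\|\big)dt\lesssim Jd\|\theta'\|+J\|1-\theta\|\lesssim J\sqrt d .\tag{16}
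$$

The difference between this trial solution and the true one starts from rest and is driven by these sources. Let $\mathcal E$ be its total kinetic, elastic and electric energy. Test the mechanical equation with $\delta\dot{\mathbf u}$, and the time derivative of the electric equation with $\delta\Phi$. The piezoelectric terms cancel. With signs absorbed in the sources,

$$
\dot{\mathcal E}=\mathrm{Re}\big[(\mathcal F,\delta\dot{\mathbf u})+(\mathcal A,\delta\dot S)+(\dot{\mathcal B},\nabla\delta\Phi)\big].
$$

We integrate the middle term by parts in time and use $\mathcal A(0)=0$. Equation 16 then gives $\sup\sqrt{\mathcal E}\lesssim J\sqrt d$.

At $t=t_0$ we have $f=0$ and $|\mathbf u|+|\Phi|\lesssim Jt_0$. The cutoff itself therefore changes the energy norm of the bulk solution on $(0,\ell)$ by at most a constant times $J\|1-\theta\|+Jt_0\|\theta'\|\lesssim J\sqrt d$. Hence $|\sqrt{W_{\rm plate}}-\sqrt{W_{\rm bulk}}|\lesssim J\sqrt d$ for each $\mathbf K$.

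Finally, we apply the triangle inequality to the integral over $\mathbf K$, with weight $e^{-K^2w^2/4}$. Restoring units, with $J$ expressed as a strain coupling,

$$
\Big|\sqrt{\langle Z^2\rangle_{\rm plate}}-\sqrt{\langle Z^2\rangle_{\rm bulk}}\Big|\lesssim J\sqrt{\frac{k_BT\,(vt_0+w)}{\rho v^2w^2}} .\tag{17}
$$

The bulk variance follows from eq. 8 and is proportional to $\ell$, while the right side is independent of $\ell$. Equation 8 is thus the exact long crystal limit for every fixed filter. In the Gaussian tail, the faces can leave a noise floor, which eq. 17 bounds. The estimate gives no information on finely resolved resonances, or on echoes from side walls.

## III. ENTANGLEMENT IN THE ABOVE-THRESHOLD OPO

We use the linearized OPO of ref. [2], with exact resonance, a coherent pump and balanced losses for signal (1) and idler (2). The noise $V_Q$ is now any real positive semidefinite matrix, so this section does not depend on its origin.

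The amplitude losses per round trip are $\kappa_0=\gamma_0+\mu_0$ for the pump and $\kappa=\gamma+\mu$ for the twin beams. Here $\gamma_0,\gamma>0$ describe the output couplers, and $\mu_0,\mu$ the spurious losses. Let $\nu=\Omega\tau>0$, with $\tau$ the round trip time. Let $\sigma>1$ be the pump power relative to threshold, and set

$$
b^2=2\kappa\kappa_0(\sqrt\sigma-1),\qquad \kappa_\nu^2=\kappa_0^2+\nu^2 .
$$

In the basis $(0,+,-)$, with $p_\pm=(p_1\pm p_2)/\sqrt2$ and likewise for $q$ and $Q$, the drift matrices are $-A_p$ and $-A_q$:

$$
A_p=\begin{pmatrix}\kappa_0&b&0\\-b&0&0\\0&0&2\kappa\end{pmatrix},\qquad
A_q=\begin{pmatrix}\kappa_0&b&0\\-b&2\kappa&0\\0&0&0\end{pmatrix}.\tag{18}
$$

Define $\mathcal G=(A-i\nu)^{-1}$, $B^2=\mathrm{diag}(2\gamma_0,2\gamma,2\gamma)$ and $\mathcal K=\mathrm{diag}(\kappa_0,\kappa,\kappa)$. The input-output relations, with $\mathcal G+\mathcal G^\dagger=\mathcal G(A+A^T)\mathcal G^\dagger$, give the output spectral matrices

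$$
V_{p,q}=I+B\,\mathcal G\,(2\mathcal K-A-A^T+V_Q)\,\mathcal G^\dagger B ,\tag{19}
$$

where $V_Q$ is present only for $q$. There are no $p$–$q$ correlations.

The matrices $V_p$ and $V_q$ are complex Hermitian. Their real forms are the covariances of the cosine and sine components of the quadratures. They therefore specify the Gaussian state of all six sideband modes [5].

To evaluate them, define

$$
\Delta_p=b^2-i\nu(\kappa_0-i\nu),\qquad \Delta_q=\Delta_p+2\kappa(\kappa_0-i\nu),
$$

$$
\mathbf m=\frac{2\sqrt\kappa}{\Delta_q}\begin{pmatrix}-b\sqrt{\gamma_0}\\(\kappa_0-i\nu)\sqrt\gamma\end{pmatrix},\qquad
L=\begin{pmatrix}-(2\kappa-i\nu)/b&1\\ b/(\kappa_0-i\nu)&1\end{pmatrix}.\tag{20}
$$

On the block $(0,+)$ we have $B\mathcal G_q=D_mL/\sqrt{2\kappa}$, with $D_m=\mathrm{diag}(\mathbf m)$, and $V_p=I+|\Delta_q/\Delta_p|^2\mathbf m\mathbf m^\dagger$. Using $|\Delta_q|^2=|\Delta_p|^2+4\kappa(\kappa_0b^2+\kappa\kappa_\nu^2)$, we find on this block

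$$
V_p^{-1}=I-\xi\,\mathbf m\mathbf m^\dagger,\qquad
V_q=I-\mathbf m\mathbf m^\dagger+\frac{D_mLV_QL^\dagger D_m^\dagger}{2\kappa},\tag{21}
$$

$$
\xi^{-1}=1-\frac{4\kappa(\mu_0b^2+\mu\kappa_\nu^2)}{|\Delta_q|^2},\qquad \xi\ge1 .\tag{22}
$$

The quadrature $p_-$ is uncorrelated with the others. Writing $V_{ij}$ for the elements of $V_Q$,

$$
\Delta^2p_-=1-\frac{4\kappa\gamma}{4\kappa^2+\nu^2},\qquad
\Delta^2q_--\frac1{\Delta^2p_-}=\frac{2\gamma}{\nu^2}(V_{--}+V_*),\qquad
V_*=\frac{8\kappa^2\mu}{\nu^2+4\kappa\mu}.\tag{23}
$$

### A. Separability of the pump

A Gaussian state is separable if and only if its covariance matrix is larger than or equal to a direct sum of physical covariance matrices of the two parties [7]. We apply this to the pump, with both its sidebands, and the twin beams.

Our state is invariant under time shifts and under $q\to-q$. We may average the direct sum over these operations, because physical covariance matrices form a convex set. It is then described by two block diagonal Hermitian matrices, $X\le V_p$ and $Y\le V_q$, with the uncertainty relation $Y\ge X^{-1}$. Separability is thus equivalent to

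$$
V_p^{-1}\le Y\le V_q\quad\text{for some } Y=Y_{\rm pump}\oplus Y_{\rm twins}.\tag{24}
$$

For the converse direction, one takes $X=Y^{-1}$.

Such a $Y$ commutes with $\Lambda=\mathrm{diag}(e^{i\beta},1,1)$. Equation 24 therefore implies $V_q-\Lambda V_p^{-1}\Lambda^\dagger\ge0$ for every $\beta$. The PPT condition is the case $\beta=\pi$.

We eliminate the mode $-$ by a Schur complement. By eq. 23, this replaces $V_Q$ in eq. 21 with the real matrix

$$
\tilde V_{ij}=V_{ij}-\frac{V_{i-}V_{j-}}{V_{--}+V_*},\qquad i,j\in\{0,+\},\tag{25}
$$

where the fraction is omitted if its denominator vanishes. Define

$$
H=\frac{L\tilde VL^\dagger}{2\kappa},\qquad U_i=H_{ii}+\xi-1\ge0,\qquad C=H_{0+}-1 .\tag{26}
$$

After the invertible factors $D_m$ are removed, the condition reads

$$
\begin{pmatrix}U_0&C+\xi e^{i\beta}\\ C^*+\xi e^{-i\beta}&U_+\end{pmatrix}\ge0 .
$$

It holds for all $\beta$ precisely when $U_0U_+\ge(\xi+|C|)^2$.

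This inequality is also sufficient. Choose

$$
x_i=\frac{\xi\,U_i}{\xi+|C|},\qquad
Y=\mathrm{diag}\Big(1+|m_0|^2(x_0-\xi),\ 1+|m_+|^2(x_+-\xi),\ \frac1{\Delta^2p_-}\Big).
$$

The lower bound in eq. 24 reduces to $x_0x_+\ge\xi^2$. The same Schur complement reduces the upper bound to $(U_0-x_0)(U_+-x_+)\ge|C|^2$. All four factors are nonnegative, and both bounds follow from $U_0U_+\ge(\xi+|C|)^2$.

We conclude that **the pump is entangled with the twin beams if and only if**

$$
(H_{00}+\xi-1)(H_{++}+\xi-1)<\big(\xi+|1-H_{0+}|\big)^2 .\tag{27}
$$

Partial transposition detects this entanglement if and only if

$$
(H_{00}+\xi-1)(H_{++}+\xi-1)<\big|\xi+1-H_{0+}\big|^2 .\tag{28}
$$

The other two bipartitions are entangled whenever $\Delta^2p_-\,\Delta^2q_+<1$ [18]. In that case, eq. 27 is the exact condition for the three beams to be inseparable across every bipartition. Both inequalities hold strictly at $V_Q=0$, and hence for weak enough noise. By eq. 11, a long crystal whose only noise comes from propagating phonons thus gives three-color entanglement at any temperature, if the beams are wide enough.

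### B. Bound entanglement

Let $V_Q=tV^{(1)}$, with $V^{(1)}$ positive definite, and increase $t$ from zero. At $t=0$, eq. 28 holds. For large $t$, the matrix $H/t$ tends to a positive definite limit, because $\det L\propto\Delta_q\ne0$. Equation 27 then fails.

Increasing $t$ amounts to applying random local displacements, which preserve both separability and the PPT property. There are therefore two thresholds, $0<t_{\rm PPT}\le t_{\rm sep}<\infty$, at which eqs. 28 and 27, respectively, become equalities.

By the triangle inequality, the right side of eq. 27 is strictly larger than that of eq. 28 whenever $H_{0+}$ is not real. From eq. 26,

$$
\mathrm{Im}\,H_{0+}=\frac{\nu}{2\kappa b\kappa_\nu^2}\Big[b(\kappa_0+2\kappa)\tilde V_{00}+(\kappa_\nu^2-b^2)\tilde V_{0+}\Big].\tag{29}
$$

Unless this bracket vanishes at $t_{\rm PPT}$, eq. 27 still holds strictly there. By continuity, $t_{\rm sep}>t_{\rm PPT}$. **For $t_{\rm PPT}\le t<t_{\rm sep}$, the pump and the twin beams are entangled and have a positive partial transpose.** Such entanglement cannot be distilled [19].

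The bracket is positive, in particular, whenever $\tilde V_{0+}\ge0$ and $b\le\kappa_\nu$. This covers the usual situation of positively correlated noise and a broad pump resonance. The effect comes from the response delays of the cavity, which give different phases to the quantum and thermal correlations. A description with one mode per beam cannot show it, since PPT is sufficient for separability when one party holds a single mode [7].

## IV. APPLICATION TO PUBLISHED EXPERIMENTS

The numbers below are direct substitutions of the parameters of ref. [2], a linear cavity with a KTP crystal of length 12 mm, analyzed at 21 MHz. The mirror curvature of 50 mm and the free spectral range of 5.1 GHz imply $w_0\simeq55\ \mu$m.

We first estimate the phonon term at room temperature. Take one acoustic branch with the representative values $v=7.5$ km/s and $\rho=3.0\times10^3$ kg/m³, and write $h_0=k_0n_0^3p_{\rm eff}/2$. Equation 8 gives $\eta^{\rm ph}_{00}\simeq13\,p_{\rm eff}^2/{\rm W}$. Ordinary values $p_{\rm eff}=0.1$–$0.2$ give $0.1$–$0.5/$W, while the measured total is $0.53/$W. This is only an estimate, since we have not evaluated the angular average with the measured tensors of KTP [20].

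The correlations are more selective. For the copolarized pump and idler, the reported $\eta_{00}=0.53/$W, $\eta_{22}=0.14/$W and $\eta_{02}=0.15/$W give $R_{02}=0.55\pm0.13$, if their 20% uncertainties are independent. Under the assumptions of section II B, the predictions are:

| Model | $R_{02}$ |
|---|---|
| Delta correlated strain [2] | 0.94 |
| Propagating phonons, eq. 12, with $v_{\min}\ge3$ km/s | $>0.93$ |
| Local noise with the standing wave, eq. 13 | 0.63 |

Only the last agrees with the measurement, and it involves no fit. The other reported values give $R_{01}=0.50$ and $R_{12}=0.60$, below the corresponding bounds of 0.63 and 2/3.

Two further observations of ref. [2] point the same way. The noise followed the law $1/w^2$, and its temperature dependence extrapolates to zero near 233 K. Neither is expected from eq. 8. We infer that local relaxation probably dominated at room temperature, with phonons providing a floor proportional to $T$. Thermally activated hopping of potassium ions [21] is a candidate mechanism.

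This inference is not a proof, because imperfect beam overlap or dispersion of the couplings could also lower $R_{02}$. It can be tested in a ring cavity with the same crystal and waists, where both mechanisms predict $R_{02}>0.93$.

For the entanglement threshold we use the measured noise matrix itself, multiplied by $t$. At $\sigma=1.5$, the parameters are

$$
\kappa_0=0.196,\quad\kappa=0.0251,\quad\gamma_0=0.15,\quad\gamma=0.02,\quad\nu=0.0259,\quad b=0.047,
$$

where we averaged the signal and idler finesses. The threshold power of 70 mW gives $P_0=0.55$ W and $P_1=P_2=0.48$ W. Then $V_{00}=0.29t$, $V_{0+}=0.105t$ and $V_{++}=0.111t$, and the correction in eq. 25 is negligible. We obtain

$$
\xi=1.22,\quad H_{00}=6.09t,\quad H_{++}=3.52t,\quad H_{0+}=(-0.88+2.03i)t,
$$

and, at the cavity output,

$$
t_{\rm PPT}\simeq0.60,\qquad t_{\rm sep}\simeq0.66 .\tag{30}
$$

The product $\Delta^2p_-\Delta^2q_+$ is at most about 0.80 for $t\le1$, so the pump bipartition decides the three-color entanglement. Within the model, the pump was separable at the room temperature noise level $t=1$, and no better criterion could have revealed entanglement. Reducing the noise by one third brings the OPO into a bound entangled state, and reducing it by 40% makes the entanglement visible to partial transposition. The position of this window carries the uncertainty of $\eta_{jk}$, but its existence follows from eq. 29.

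## V. CONCLUSION

We have expressed the excess phase noise of a nonlinear crystal in terms of its constitutive tensors. Propagating phonons give a spectrum without adjustable parameters, which survives the inclusion of the end faces and can be suppressed by the choice of waist and analysis frequency. The model used until now corresponds instead to local relaxation. Once the standing wave is included, this second term matches the measured pump-idler correlation.

For the resonant OPO with balanced losses and any phase noise matrix, we have found the exact boundary of entanglement between the pump and the twin beams. It generically lies beyond the PPT boundary. A single noisy OPO should therefore emit bound entangled light of three colors, which could be certified from the sideband covariances already measured in refs. [4, 5], at a suitable noise level.
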